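# A short proof of the geometric Eyring–Kramers capacity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avelin, Julin and Viitasaari expressed the capacity of a possibly degenerate saddle as the ratio of a weighted minimal cut to a weighted distance. They also showed that such capacities combine as in parallel and series circuits. We give a short proof that uses no partial differential equations. One averaging argument bounds both the capacity and the minimal cut from below. One test function bounds both from above and also bounds the distance from below.

## 1. Introduction

The potential-theoretic proof of the Eyring–Kramers law rests on sharp asymptotics for the capacity between two wells of a potential $F$. Bovier, Eckhoff, Gayrard and Klein [BEGK] obtained these for nondegenerate saddles, and Berglund and Gentz [BG] for saddles with polynomial degeneracies. The main theorem of Avelin, Julin and Viitasaari [AJV, Theorem 1] treats saddles modelled on arbitrary convex functions, possibly flat, arranged in parallel or in series.

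The proof in [AJV] first shows that the equilibrium potential is almost constant in each well. This uses a rough capacity bound, a Poincaré inequality and interior elliptic estimates. The minimal cut is computed separately, using BV functions and the relative isoperimetric inequality. The upper bound on the capacity is sketched.

Avelin and Julin [AJ] extended the result to Lipschitz potentials and general networks, and proved the upper bound through Thomson's principle. They follow [AJV] for the lower bound and quote from it the asymptotics of the distance and the minimal cut. The transport method of Menz and Schlichting [MS] and the recent work of Wang and Zhu [WZ] concern nondegenerate saddles. I know of no other proof of the theorem.

**What is new.** The theorem is due to [AJV]; the contribution here is the proof.

* We never use a minimiser. We take an arbitrary competitor, a function or a hypersurface, and average its gradient or its area over exponentially small balls. The resulting metric gives each relevant path length at least $1$, and a one-line estimate shows that it is pointwise negligible in the wells. This replaces the equilibrium potential, the rough bounds, elliptic regularity, and the Poincaré and isoperimetric inequalities.
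* The opposite bounds for the minimal cut, the capacity and the distance are weighted $L^1$, $L^2$ and $L^\infty$ estimates for the gradient of one test function.
* The Laplace asymptotics follow from one scaling inequality, with an explicit error.

Several ingredients are classical. Cauchy–Schwarz along parallel segments is the length–area method. It is used in [BEGK], as is the one-dimensional profile of the test function. The duality between paths and separating surfaces goes back to Gehring [G] and Ziemer [Z]. Averaging over small balls appears in [AJV, Proposition 4.2], where it is applied to an indicator function together with the isoperimetric inequality.

Beyond elementary analysis we use two textbook facts [F], both only for the minimal cut.

* *Area formula.* If a smooth map $\Phi$ from a Riemannian $n$-manifold to $\mathbb R^n$ has Jacobian at most $1$, then $|\Phi(X)|\le\operatorname{vol}(X)$ for open sets $X$.
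* *Sard's theorem and the coarea formula.* If $u\in C^\infty(\Omega)$, then almost every level set is a smooth hypersurface, and $\int_\Omega f|\nabla u|\,dx=\int_{\mathbb R}\int_{\{u=s\}}f\,d\mathcal H^{n-1}ds$ for continuous $f\ge0$.

The exit-time estimate [AJV, Theorem 2] is a separate application and is not discussed here.

## 2. The theorem

Let $F:\mathbb R^n\to\mathbb R$ be locally Lipschitz, with $F(x)\to\infty$ as $|x|\to\infty$. For distinct points $a,b$ of an open set $\Omega$ and small $\varepsilon>0$, put

$$
\operatorname{cap}(a,b;\Omega)=\inf_u\ \varepsilon\int_\Omega|\nabla u|^2e^{-F/\varepsilon}dx,
$$

$$
d_\varepsilon(a,b;\Omega)=\inf_\gamma\int_\gamma e^{F/\varepsilon}ds,
\qquad
V_\varepsilon(a,b;\Omega)=\inf_S\int_Se^{-F/\varepsilon}d\mathcal H^{n-1}.
$$

Here $u\in W^{1,2}_{\rm loc}(\Omega)$ equals $1$ on $B_\varepsilon(a)$ and $0$ on $B_\varepsilon(b)$. The path $\gamma$ joins these balls in $\Omega$. The smooth hypersurface $S$, possibly with boundary, meets every such path. We allow piecewise smooth paths, since they can be reparametrised smoothly. We omit $\Omega$ when it is $\mathbb R^n$.

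**Bridges.** Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, increasing and positive on $(0,\infty)$, with $\omega(s)/s\to0$ as $s\to0$. Fix $\delta>0$ such that $\omega(s)\le s/8$ on $[0,\delta]$. For a function $g\ge0$ write $g^\pm=g\pm\omega(g)$. Thus $\frac78g\le g^-\le g^+\le\frac98g$ wherever $g\le\delta$.

A *bridge* at a point $z$, of *height* $h=F(z)$, is a box
$$O=\{g(t)<\delta\}\times\{G(y)<\delta\}$$
in orthonormal coordinates $(t,y)\in\mathbb R\times\mathbb R^{n-1}$ centred at $z$. The functions $g,G\ge0$ are convex, vanish at $0$, tend to infinity at infinity, and satisfy

$$
h-g^+(t)+G^-(y)\ \le\ F(t,y)\ \le\ h-g^-(t)+G^+(y)\qquad\text{on }\overline O. \tag{1}
$$

A path *crosses* the bridge if it meets the middle section $\Gamma=\{0\}\times\{G\le\delta\}$.

**Islands.** Fix points $x_a,x_b$. Let $H$ be their communication height, the infimum of $\max_\gamma F$ over paths joining them. The *islands* are the components of $\{F<H_0\}$, where $H_0=H-\delta/3$.

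Let $O_1,\dots,O_N$ be disjoint bridges with heights $h_i<H+\delta/3$. The two *ends* of $O_i$ are the two convex pieces of $\{g_i=\delta\}\times\{G_i\le\delta/8\}$. The *centre* of an end is its point with $y=0$. By (1), $F\le h_i-\frac{47}{64}\delta<H_0$ on the ends, so each end lies in an island. We say that $O_i$ *joins* these islands. There are two configurations.

* **Parallel.** The points $x_a,x_b$ lie in distinct islands $U_a,U_b$, and each bridge joins these two islands. Every path from $x_a$ to $x_b$ in $\{F<H+\delta/3\}$ crosses at least one bridge.
* **Series.** Points $x_a=x_0,x_1,\dots,x_N=x_b$ lie in distinct islands, and $O_i$ joins the islands of $x_{i-1}$ and $x_i$. Every path from $x_a$ to $x_b$ in $\{F<H+\delta/3\}$ crosses all the bridges.

**The error.** Set
$$\eta(\varepsilon)=\sup_{0<s\le\delta}\ \frac{\omega(s)}{s}\cdot\frac s\varepsilon e^{-s/(4\varepsilon)}.$$
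Both factors are bounded. The first is small for $s\le\sqrt\varepsilon$ and the second for $s\ge\sqrt\varepsilon$, so $\eta(\varepsilon)\to0$. Taking $s$ small and fixed shows that $e^{-c/\varepsilon}=o(\eta(\varepsilon))$ for every $c>0$.

We write $X\preceq Y$ if $X\le(1+C_n\eta(\varepsilon))Y$ for all sufficiently small $\varepsilon$, with $C_n$ depending only on $n$. We write $X\simeq Y$ if $X\preceq Y\preceq X$. Finally, put

$$
d_i=e^{h_i/\varepsilon}\int_{\mathbb R}e^{-g_i/\varepsilon}dt,\qquad
V_i=e^{-h_i/\varepsilon}\int_{\mathbb R^{n-1}}e^{-G_i/\varepsilon}dy,\qquad
c_i=\varepsilon\,\frac{V_i}{d_i}\,e^{h_i/\varepsilon}.
$$

**Theorem 1.** *In the parallel case let $T_i=(x_a,x_b;\,U_a\cup O_i\cup U_b)$. In the series case let $T_i=(x_{i-1},x_i;\,\mathbb R^n)$. In both cases $d_\varepsilon(T_i)\simeq d_i$, $V_\varepsilon(T_i)\simeq V_i$ and $\operatorname{cap}(T_i)\simeq c_i$, so that*
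$$\operatorname{cap}(T_i)\simeq\varepsilon\,\frac{V_\varepsilon(T_i)}{d_\varepsilon(T_i)}\,e^{h_i/\varepsilon}.$$
*Moreover,*
$$
\operatorname{cap}(x_a,x_b)\simeq\sum_{i=1}^N\operatorname{cap}(T_i)\quad\text{(parallel)},\qquad
\frac1{\operatorname{cap}(x_a,x_b)}\simeq\sum_{i=1}^N\frac1{\operatorname{cap}(T_i)}\quad\text{(series)}.
$$

**Comparison with [AJV].** This is their Theorem 1, together with the explicit asymptotics of $d_\varepsilon$ and $V_\varepsilon$. Condition (1) is their saddle condition, and the heights $h_i$ may differ. We do not need their $C^2$ regularity, quadratic growth, or assumptions on the minima.

"Joins" and "crosses" are the senses in which the proofs in [AJV] use a bridge connecting two islands and a path passing through a bridge. The middle sections appear explicitly in [AJ]. The definition in [AJV] literally asks only that paths *meet* the bridges. Section 7.1 shows that this suffices once their threshold $\delta_1$ for $\delta$ is chosen small. Section 7.2 discusses the error term.

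## 3. Preliminaries

By (1), $F\le h_i$ on the *axis* $\{g_i\le\delta\}\times\{0\}$, and $F\ge h_i$ on $\Gamma_i$. Since the axis connects distinct islands,

$$
h_i\ge H_0,\qquad\text{and }\Gamma_i\text{ meets no island.} \tag{2}
$$

**Lemma 2.** *Let $G:\mathbb R^m\to[0,\infty)$ be one of the functions $g_i,G_i$, and let $Z(\varepsilon)=\int e^{-G/\varepsilon}$. Then $\varepsilon^mZ(1)\le Z(\varepsilon)\le Z(1)<\infty$ for $\varepsilon\le1$. For fixed $0<\sigma\le\delta$,*
$$\int_{\{G\le\sigma\}}e^{-G^\pm/\varepsilon}\simeq Z(\varepsilon).$$

*Proof.* Convexity gives $G(\lambda x)\ge\lambda G(x)$ for $\lambda\ge1$. Hence $G$ grows at least linearly, $Z$ is finite, and a change of variables gives $Z(\lambda\varepsilon)\le\lambda^mZ(\varepsilon)$. The first claim follows with $\lambda=1/\varepsilon$.

Where $G\le\sigma$, the mean value theorem gives
$$|e^{-G^\pm/\varepsilon}-e^{-G/\varepsilon}|\le\frac{\omega(G)}\varepsilon e^{-7G/(8\varepsilon)}\le\eta\,e^{-G/(2\varepsilon)}.$$
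Where $G>\sigma$, we have $e^{-G/\varepsilon}\le\eta\,e^{-G/(2\varepsilon)}$ for small $\varepsilon$. So the two integrals differ by at most $\eta Z(2\varepsilon)\le2^m\eta Z(\varepsilon)$. ∎

In particular,

$$
\text{each of }V_i,\ c_i,\ 1/d_i\text{ has the form }e^{-(h_i+o(1))/\varepsilon}. \tag{3}
$$

In Sections 4 and 5, the points $a,b$ lie in distinct islands, and $\Omega$ contains these islands and the bridges under consideration. The quantities $\operatorname{cap}$, $d_\varepsilon$, $V_\varepsilon$ refer to $(a,b;\Omega)$. Constants $C$ are independent of $\varepsilon$. Neither they nor the thresholds for $\varepsilon$ depend on the competitor.

## 4. Bounds from routes

A *route* is a chain island, bridge, island, …, island contained in $\Omega$, without repetitions, in which each bridge joins its two neighbours. It leads from the island of $a$ to that of $b$. We name a route by its bridges.

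**Proposition 3.**

1. *If $O_i$ alone is a route, then $d_\varepsilon\preceq d_i$ and $V_\varepsilon\succeq V_i$.*
2. *If each $O_i$ with $i\in E$ is alone a route, then $\operatorname{cap}\succeq\sum_{i\in E}c_i$.*
3. *If $O_1,\dots,O_N$ is a route, then $\operatorname{cap}\succeq(\sum_i1/c_i)^{-1}$.*

*Proof.* **Step 1: standard paths.** Consider $a$, $b$ and the centres of the ends of the bridges involved. Whenever two of these points lie in the same island, connect them there by a fixed polygonal arc. Let $K$ be the union of these arcs and the ends. It is compact, so for some $\kappa>0$,
$$F\le H_0-3\kappa\quad\text{on }K.$$

Write $I_i=\{g_i\le\delta\}$ and $D_i=\{G_i\le\delta/8\}$. Take a route and any points $y_i\in D_i$. Since the ends are convex, there is a polygonal path from $a$ to $b$ made of the segments $I_i\times\{y_i\}$ and of pieces in $K$ of total length at most $C$. Call such paths *standard*. They all lie in the compact set $K'=K\cup\bigcup_i(I_i\times D_i)\subset\Omega$.

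By (1) and Lemma 2, uniformly for $y\in D_i$,

$$
\int_{I_i}e^{F(t,y)/\varepsilon}dt\preceq d_i\,e^{G_i^+(y)/\varepsilon}. \tag{4}
$$

In case 1, take the standard path with $y_i=0$. Its pieces in $K$ contribute at most $Ce^{(h_i-3\kappa)/\varepsilon}$ to $\int e^{F/\varepsilon}ds$. So (3) and (4) give $d_\varepsilon\preceq d_i$.

**Step 2: a competitor gives a metric.** Let $r=e^{-\kappa/(n\varepsilon)}$. For small $\varepsilon$, this is less than $\varepsilon$ and less than the distance from $K'$ to $\mathbb R^n\setminus\Omega$. Given a competitor $u$ for $\operatorname{cap}$, or $S$ for $V_\varepsilon$, define an exponent $p$, a measure $\nu$, and a function $\rho$ on $K'$ by

$$
\begin{aligned}
&p=2,&&d\nu=|\nabla u|^2e^{-F/\varepsilon}dx,&&\rho(x)=\frac1{|B_r|}\int_{B_r(x)}|\nabla u|;\\
&p=1,&&d\nu=e^{-F/\varepsilon}d\mathcal H^{n-1}|_S,&&\rho(x)=\frac{\mathcal H^{n-1}(S\cap B_r(x))}{|B_r|}.
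\end{aligned}
$$

Let $M$ be the total mass of $\nu$. The cost of the competitor is $\varepsilon M$ in the first case and $M$ in the second. We claim that

$$
\int_\gamma\rho\,ds\ge1\qquad\text{for every standard path }\gamma. \tag{5}
$$

For $p=2$, the mean $v(x)$ of $u$ over $B_r(x)$ is $C^1$ near $K'$. It satisfies $v(a)=1$, $v(b)=0$ and $|\nabla v|\le\rho$, which gives (5).

For $p=1$, parametrise $\gamma$ by arc length. Each translate $\gamma+\xi$ with $|\xi|<r$ joins $B_\varepsilon(a)$ to $B_\varepsilon(b)$ in $\Omega$, and so meets $S$. Thus $(q,s)\mapsto q-\gamma(s)$ maps
$$X=\{(q,s):q\in S,\ |q-\gamma(s)|<r\}$$
onto $B_r(0)$. Its Jacobian is a determinant of unit vectors, hence at most $1$. The area formula, applied on each segment of $\gamma$, gives $|B_r|\le\operatorname{vol}(X)=|B_r|\int_\gamma\rho\,ds$. This proves (5).

**Step 3: the islands contribute no length.** For $x\in K'$, the function $F$ varies by at most $Cr$ on $B_r(x)$. Using Cauchy–Schwarz when $p=2$, we get

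$$
\rho(x)^pe^{-F(x)/\varepsilon}\le e^{Cr/\varepsilon}\,\frac{\nu(B_r(x))}{|B_r|}. \tag{6}
$$

We may assume $M\le e^{-(H_0-\kappa)/\varepsilon}$. Otherwise, by (2) and (3), the cost already exceeds the claimed bound. On $K$, inequality (6) then gives
$$\rho^p\le Cr^{-n}Me^{F/\varepsilon}\le Ce^{-\kappa/\varepsilon}.$$
Set $\ell_i=\inf_{y\in D_i}\int_{I_i}\rho(t,y)\,dt$. The points $y_i$ of a standard path are arbitrary, so (5) yields

$$
\sum_{i\in R}\ell_i\ge1-Ce^{-\kappa/(2\varepsilon)}\succeq1\qquad\text{for each of the routes }R. \tag{7}
$$

**Step 4: the cost of the bridges.** Integrate (6) and use Fubini's theorem. The bridges are disjoint and $r/\varepsilon$ is exponentially small, so
$$M\succeq\sum_i\int_{D_i}\int_{I_i}\rho^pe^{-F/\varepsilon}\,dt\,dy.$$
For $p=1$, the inner integral is at least $\ell_ie^{-(h_i+G_i^+(y))/\varepsilon}$, by (1). For $p=2$, it is $\succeq\ell_i^2d_i^{-1}e^{-G_i^+(y)/\varepsilon}$, by Cauchy–Schwarz and (4). Integrating in $y$ with Lemma 2 gives

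$$
M\succeq\sum_iV_i\ell_i\quad(p=1),\qquad\varepsilon M\succeq\sum_ic_i\ell_i^2\quad(p=2). \tag{8}
$$

In cases 1 and 2, (7) says that each $\ell_i\succeq1$, and the claims follow. In case 3, use
$$1\preceq\Big(\sum_i\ell_i\Big)^2\le\Big(\sum_ic_i\ell_i^2\Big)\Big(\sum_i\frac1{c_i}\Big).\qquad∎$$

## 5. Bounds from cuts

Fix a level $L$ strictly above the heights of the bridges under consideration. A set $E$ of these bridges is a *cut* if every path from $a$ to $b$ in $W=\Omega\cap\{F<L\}$ crosses one of them.

By (2), we can fix $\sigma>0$ such that $3\sigma<\delta$, $h_i+4\sigma<L$ and $F(a),F(b)<h_i-2\sigma$ for all $i$. Put $Q_i=\{g_i\le\sigma\}\times\{G_i\le3\sigma\}\subset O_i$. By (1),

$$
h_i-2\sigma<F<L\ \text{ on }Q_i,\qquad
F>h_i+\sigma\ \text{ on }\{g_i\le\sigma\}\times\{3\sigma\le G_i\le\delta\}. \tag{9}
$$

Fix $\chi_i\in C_c^\infty(\{F<h_i+\sigma\})$, independent of $\varepsilon$, with $0\le\chi_i\le1$ and $\chi_i=1$ on $\{F\le h_i+\sigma/2\}$. Then $\nabla\chi_i$ is bounded, has compact support, and satisfies

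$$
|\nabla\chi_i|\,e^{-F/\varepsilon}\le Ce^{-(h_i+\sigma/2)/\varepsilon}. \tag{10}
$$

By (3), the right side is exponentially smaller than $V_i$, $c_i$ and $1/d_i$.

**Lemma 4.** *Let $E$ be a cut. For $i\in E$, let $\psi_i(t)$ be a smooth probability density with compact support in $\{g_i<\sigma\}$. There is $u\in C^\infty(\Omega)$, equal to $1$ on $B_\varepsilon(a)$ and $0$ on $B_\varepsilon(b)$, with*
$$|\nabla u|\le\sum_{i\in E}\big(\psi_i\mathbf 1_{Q_i}+|\nabla\chi_i|\big).$$

*Proof.* On the open set $W\setminus\bigcup_{i\in E}\Gamma_i$, let $w$ be the indicator of the component containing $a$. It is locally constant, and $w(b)=0$ because $E$ is a cut. By (9), the convex halves $Q_i\cap\{\pm t>0\}$ lie in this open set. So $w$ takes constant values $m_i^\pm\in\{0,1\}$ on them. On each $Q_i$, $i\in E$, redefine
$$w(t,y)=m_i^-+(m_i^+-m_i^-)\int_{-\infty}^t\psi_i.$$

This changes nothing near the faces $g_i=\sigma$. Hence, within $W$, the function $w$ can be undefined or fail to be smooth only on the sides $G_i=3\sigma$ of $Q_i$ and on $\Gamma_i\setminus Q_i$. By (9), $F>h_i+\sigma$ at those points.

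Let $O_j$ be a lowest bridge of $E$. Then $u=\chi_jw$, extended by zero, is smooth on $\Omega$ and satisfies the gradient bound. For small $\varepsilon$, both balls lie in $\{F<h_j-2\sigma\}$. There $\chi_j=1$ and $w$ was not modified, so $u$ has the required values. ∎

**Proposition 5.**

1. *If $O_i$ alone is a cut, then $d_\varepsilon\succeq d_i$ and $V_\varepsilon\preceq V_i$.*
2. *If $E$ is a cut, then $\operatorname{cap}\preceq\sum_{i\in E}c_i$.*
3. *If each of $O_1,\dots,O_N$ is alone a cut, then $\operatorname{cap}\preceq(\sum_i1/c_i)^{-1}$.*

*Proof.* **The minimal cut.** Take $u$ from Lemma 4 for the single bridge $O_i$. For $0<s<1$, the set $\{u=s\}$ meets every path between the two balls. Sard's theorem and the coarea formula give
$$V_\varepsilon\le\int_\Omega|\nabla u|e^{-F/\varepsilon}dx.$$
With $\varepsilon$ fixed, let $\psi_i$ concentrate at $t=0$. By (1), (10) and Lemma 2,
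$$V_\varepsilon\le\int_{\{G_i\le3\sigma\}}e^{-F(0,y)/\varepsilon}dy+Ce^{-(h_i+\sigma/2)/\varepsilon}\preceq V_i.$$

**The distance.** By Lemma 2, the continuous function $e^{(h_i-g_i^+)/\varepsilon}/d_i$ has integral $\simeq1$ over $\{g_i<\sigma\}$. Approximate it from below by a smooth nonnegative function with compact support in that interval, and normalise. This gives a density $\psi_i\preceq e^{(h_i-g_i^+)/\varepsilon}/d_i$, which we use from now on. By (1),

$$
\psi_i\,e^{-F/\varepsilon}\preceq\frac{e^{-G_i^-(y)/\varepsilon}}{d_i}\le\frac1{d_i}\qquad\text{uniformly on }Q_i. \tag{11}
$$

In case 1, (10) and (11) give $|\nabla u|\preceq e^{F/\varepsilon}/d_i$ on $\Omega$. Every path $\gamma$ between the balls has $\int_\gamma|\nabla u|\,ds\ge1$. Hence $d_\varepsilon\succeq d_i$.

**The capacity.** Write $\|f\|^2=\varepsilon\int_\Omega|f|^2e^{-F/\varepsilon}dx$. Multiply the first inequality in (11) by $\varepsilon\psi_i$ and integrate. Lemma 2 gives $\|\psi_i\mathbf 1_{Q_i}\|^2\preceq c_i$. By (10), $\|\nabla\chi_i\|^2/c_i$ is exponentially small. Since the $Q_i$ are disjoint, the triangle inequality gives, uniformly in $\theta_i\ge0$,

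$$
\Big\|\sum_i\theta_i\big(\psi_i\mathbf 1_{Q_i}+|\nabla\chi_i|\big)\Big\|^2\preceq\sum_i\theta_i^2c_i. \tag{12}
$$

In case 2, apply Lemma 4 and (12) with $\theta_i=1$ for $i\in E$.

In case 3, let $u_i$ be the function of Lemma 4 for the cut $O_i$, and put $\theta_i=c_i^{-1}/\sum_jc_j^{-1}$. Then $\sum_i\theta_iu_i$ is a competitor. By (12), its cost is $\preceq\sum_i\theta_i^2c_i=(\sum_i1/c_i)^{-1}$. ∎

## 6. Proof of Theorem 1

Take $L=H+\delta/3$. We first check that $O_i$ alone is both a route and a cut for $T_i$. It is a route by assumption.

In the parallel case, the sections $\Gamma_j$ with $j\ne i$ miss $U_a\cup O_i\cup U_b$, by (2) and disjointness. So a path from $x_a$ to $x_b$ in this set, below level $L$, must cross $O_i$.

In the series case, take a path from $x_{i-1}$ to $x_i$ below level $L$. Extend it to a path from $x_a$ to $x_b$ through the islands and along the axes of the other bridges. The added pieces stay below $L$ and miss $\Gamma_i$. So the original path crosses $O_i$.

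Parts 1 and 2 of Propositions 3 and 5 now give
$$d_\varepsilon(T_i)\simeq d_i,\qquad V_\varepsilon(T_i)\simeq V_i,\qquad\operatorname{cap}(T_i)\simeq c_i.$$

It remains to consider $(x_a,x_b;\mathbb R^n)$. In the parallel case each bridge is a route and together they form a cut, so part 2 of the two propositions gives $\operatorname{cap}(x_a,x_b)\simeq\sum_ic_i$. In the series case each bridge is a cut and together they form a route, so part 3 gives $1/\operatorname{cap}(x_a,x_b)\simeq\sum_i1/c_i$. ∎

## 7. Complements

Nothing in this section is used above.

### 7.1. Meeting a bridge instead of crossing it

Suppose that $x_a,x_b$ lie outside the bridges, as in [AJV, AJ], and that $\omega(\delta)\le\delta/16$. The latter holds for all small $\delta$, and for every $\delta$ allowed in [AJ]. *Then Theorem 1 remains true if "crosses" is weakened to "meets" in both configurations.*

*Proof.* From a point $(t,y)\in\overline O_i$ with $t\ne0$, *slide* to the centre of the end on the same side: first increase $|t|$, then shrink $y$ radially to $0$. Along a slide $G_i-g_i$ does not increase. By (1), $F$ therefore exceeds its initial value by at most $4\omega(\delta)\le\delta/4$. A slide that starts on $\partial O_i$ stays on $\partial O_i$.

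Put $L=H+\delta/12$. Suppose a path from $x_a$ to $x_b$ in $\{F<L\}$ avoids $\Gamma_i$ for all $i$ in some set $E$. We may take it polygonal. It then makes finitely many excursions into these convex bridges, each beginning and ending on the same side of $t=0$. Replace each excursion by a slide followed by a reversed slide. The new path lies in $\{F<H+\delta/3\}$ and avoids every $O_i$ with $i\in E$.

Thus the "meets" hypothesis implies the "crosses" hypothesis for paths below $L$. Such paths exist, and they cannot cross a bridge with $h_i\ge L$. In the series case, therefore, all $h_i<L$, and Section 6 applies with this $L$. In the parallel case, the bridges with $h_i<L$ form a cut in $\mathbb R^n$, which gives the required upper bound on $\operatorname{cap}(x_a,x_b)$.

Finally, in the parallel case $U_a$ cannot meet the half of $O_i$ whose end lies in $U_b$. Otherwise a slide would connect $x_a$ to $x_b$ below $H-\delta/12$. The same holds with $a$ and $b$ exchanged. So $\Gamma_i$ separates $x_a$ from $x_b$ in $U_a\cup O_i\cup U_b$, and $O_i$ is a cut for $T_i$ at any level above $h_i$. The routes are unchanged. ∎

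### 7.2. The error term

The theorem in [AJV] asserts a relative error that tends to zero and is determined by $\omega$ up to constants. The explicit formula printed in its June 2022 version does not tend to zero, so we have supplied $\eta$. In terms of the scale $\varepsilon_1$ defined there by $\varepsilon_1\omega(\varepsilon_1)=\varepsilon^2$, splitting the supremum at $s=\varepsilon_1$ gives $\eta=O(\varepsilon/\varepsilon_1)$. If $\omega(s)=Cs^{1+\alpha}$, then $\eta=O(\varepsilon^\alpha)$.

The order of $\eta$ cannot be improved in general. Take $n=2$ and a single bridge on which $F=-t^2+y^2+t^2y^2$, with $\omega(s)=s^2$. Then $\eta$ has order $\varepsilon$. Since $F(t,0)=-t^2$ and $F(t,y)\le y^2$, the proof of Proposition 3 gives $V_\varepsilon/d_\varepsilon\ge1-O(e^{-c/\varepsilon})$. Lemma 4 with a truncated Gaussian profile gives

$$
\frac{\operatorname{cap}}\varepsilon\le\frac1{\pi\varepsilon}\iint_{\mathbb R^2} e^{-(t^2+y^2+t^2y^2)/\varepsilon}\,dt\,dy+O(e^{-c/\varepsilon})=1-\frac\varepsilon4+O(\varepsilon^2).
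$$

### 7.3. General networks

The same estimates give the network formula of [AJ] under the following hypothesis. Suppose each bridge joins two distinct islands, and that the bridges crossed by any path from $x_a$ to $x_b$ in $\{F<H+\delta/3\}$ include a route. For a function $f$ on the islands, let $\Delta_if$ be its absolute increment across $O_i$. Then

$$
\operatorname{cap}(x_a,x_b)\simeq\min\Big\{\sum_ic_i(\Delta_if)^2:\ f(U_a)=1,\ f(U_b)=0\Big\}.
$$

For the lower bound, run the proof of Proposition 3 with all the bridges and give $O_i$ the length $\ell_i$, as in Duffin's extremal length [D]. In the resulting graph distance, put
$$f(U)=\min\{1,\operatorname{dist}(U,U_b)/\operatorname{dist}(U_a,U_b)\}.$$
By (7), $\Delta_if\preceq\ell_i$. Now apply (8).

For the upper bound, take a minimiser $f$ with values in $[0,1]$. For $0<s<1$, the bridges joining $\{f>s\}$ to $\{f\le s\}$ meet every route, so they form a cut. Let $u_s$ be the corresponding function from Lemma 4. Then $\int_0^1u_s\,ds$ is a competitor, and (12) applies with $\theta_i=\Delta_if$.
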